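# Horizon Momenta in Black Hole Binaries: Strong-Field Analysis of the Inspiral and Spin-Induced Bobbing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keppel, Nichols, Chen and Thorne divided the Landau-Lifshitz momentum of a black-hole binary between the holes and the surrounding field. They defined each hole's share by a horizon integral, but evaluated it with weak-field formulas at 1.5 post-Newtonian (PN) order. Here the integral is evaluated in the strong field. We construct harmonic coordinates that are regular on the horizon of a Kerr hole falling toward its companion, and obtain the enclosed momentum through 2PN order for generic orbits and spin directions. The coefficients are exact in the hole's own gravity and in its spin, for the horizon and for every larger spheroid in the hole's inner zone. The earlier result is the limit of large spheroids. In the extreme-kick configuration that limit gives each hole a bobbing momentum of $2/3$ times its mass times its velocity. On the horizon the factor is $7/12+\pi^2/18$ for slow spin, and it changes sign near dimensionless spin $0.34$.

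## I. Introduction: Motivation and Overview

### A. Motivation

Two equal black holes with opposite spins in their orbital plane bob up and down together before they merge [1]. Keppel, Nichols, Chen and Thorne [2] (KNCT) asked where the compensating momentum resides. Using the Landau-Lifshitz (LL) formalism in harmonic coordinates, they found the spin-induced momentum of hole $A$ to be

$$\delta\mathbf p_A=m_A\,\delta\mathbf v_A+\tfrac13\,\mathbf g\times\mathbf S_A,\qquad \mathbf g=-\frac{m_B}{r_{AB}^2}\,\mathbf n_{AB}.\tag{1.1}$$

Here $r_{AB}$ is the separation and $\mathbf n_{AB}$ points from $B$ to $A$.

The derivation of Eq. (1.1) uses PN fields on a small sphere of radius $R$ about the hole, so it omits corrections of relative order $m_A/R$. On the horizon these corrections are not small, however wide the binary is. This paper sums them.

### B. The momentum of a hole in a binary

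Horizon momenta have been measured in numerical simulations, with the LL integral by Lovelace et al. [3] and with a quasilocal formula by Krishnan, Lousto and Zlochower [4]. Gralla, Harte and Wald [5] explained bobbing kinematically and stressed that its momentum budget depends on gauge. Its relation to hidden momentum is discussed in Refs. [5,6]. We know of no analytic evaluation of the LL momentum on the horizon of a spinning hole in a binary.

Our method is that of matched asymptotic expansions [7–10]. The closest precedent is the work of Sun and Stein [11], who imposed the harmonic condition down to the horizon for nonspinning holes at 1PN order and computed horizon masses. At that order the hole's acceleration can be neglected. Bobbing momentum is proportional to the acceleration, so we must include it, together with the spin.

### C. Gauge dependence; regular harmonic coordinates

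The harmonic condition leaves a residual freedom that matters near a horizon. We call harmonic coordinates *regular* if they meet three conditions:

1. They are smooth across both future horizons.
2. Away from the holes, they differ from the standard PN harmonic coordinates only by retarded gauge waves sourced at the holes.
3. They carry no transients: near each hole, every order of the expansion in $1/r_{AB}$ is polynomial in the local time.

Section IV shows that these conditions fix the coordinates to the accuracy we need. The horizon momentum is then a definite quantity, although it still belongs to this gauge.

### D. Overview of this paper

Section II presents the results for the extreme-kick configuration. Section III reviews the LL formalism, and Sec. IV constructs the coordinates. Section V derives the general result, Eq. (5.2). Appendix A evaluates the surface integrals, and Appendix B gives checks.

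We set $G=c=1$. The masses are comparable, with sum $M$, and $v^2\sim M/r_{AB}\ll1$. Each dimensionless spin $\chi=S/m^2<1$ is held fixed. Momenta of order $Mv^4$ and $Mv^5$ are thus 1.5PN and 2PN. As usual in PN theory, the expansion is formal and no convergence is claimed.

## II. Bobbing and Horizon Momentum in the Extreme-Kick Configuration

Take equal masses $m$ and spins $\mathbf S_B=-\mathbf S_A$ in the orbital plane, with $z$ normal to that plane. By symmetry the holes share a vertical velocity $v^z$. Since the total momentum vanishes,

$$m v^z=(\mathbf S_A\times\mathbf g)^z+O(Mv^6).\tag{2.1}$$

### A. The holes' momenta

Section V gives

$$p_A^z=p_B^z=\mathcal R\,m v^z+O(Mv^6),\qquad m\mathcal R=E-W_\perp+F_\times .\tag{2.2}$$

The ratio $\mathcal R$ has three sources:

- The hole's motion contributes $(E+W_\perp)v^z$. Here $E$ is the enclosed LL energy, and $W_\perp$ measures the stress on the boundary.
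- The companion's frame dragging acts on that stress and contributes $-2W_\perp v^z$.
- The hole's acceleration contributes $F_\times v^z$.

When the boundary is the horizon,

$$\begin{aligned}\mathcal R=\tfrac12Z_1f_2+\frac1{48k^3}\big[&(48k^6+80k^5+8k^4-74k^3-74k^2-35k-6)f_1\\&+(48k^6+164k^5+144k^4-44k^3-118k^2-81k-18)f_2\big],\end{aligned}\tag{2.3}$$

where $k=\sqrt{1-\chi^2}$, $\alpha=\chi/k$, and

$$f_1=\frac1{\chi^2}\Big(\frac{\arcsin\chi}{\chi k}-1\Big),\qquad f_2=\frac{2+f_1}{2k^2}-f_1,\qquad Z_1=\frac{\pi\alpha\coth\pi\alpha-1}{2\alpha^2}.\tag{2.4}$$

As $\chi\to0$, both $f_1$ and $f_2$ tend to $2/3$ and $Z_1$ tends to $\pi^2/6$. Therefore

$$\mathcal R\to\frac7{12}+\frac{\pi^2}{18}.\tag{2.5}$$

Table I compares the horizon values with the weak-field ones.

| Boundary | $E/m$ | $W_\perp/m$ | $F_\times/m$ | $\mathcal R$ |
|---|---|---|---|---|
| $m\ll R\ll r_{AB}$ (KNCT) | $1$ | $0$ | $-1/3$ | $2/3$ |
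| Horizon, $\chi\to0$ | $8$ | $0.167$ | $-6.702$ | $1.132$ |
| Horizon, $\chi=0.3$ | $8.418$ | $0.185$ | $-7.933$ | $0.300$ |
| Horizon, $\chi=0.5$ | $9.451$ | $0.228$ | $-11.359$ | $-2.137$ |

*Table I. Contributions to the bobbing momentum, from Eqs. (5.5).*

### B. Field momentum and momentum conservation

The field outside the two boundaries carries the balance,

$$p^z_{\rm field}=-2\mathcal R\,mv^z.\tag{2.6}$$

For large spheres it moves against the holes, as KNCT found. The same is true outside the horizons of slowly spinning holes, where its magnitude is about 70% larger.

However, $\mathcal R$ passes through zero near $\chi=0.34$. At $\chi=1/2$, the spin KNCT used for illustration, the exterior field momentum points *along* the bobbing velocity and the horizon momenta point against it. Even the direction of the momentum exchange therefore depends on where the boundary is drawn.

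## III. The Landau-Lifshitz Formalism in Brief

Let $\mathfrak g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$. Following Chap. 20 of Ref. [12], define

$$H^{\mu\alpha\nu\beta}=\mathfrak g^{\mu\nu}\mathfrak g^{\alpha\beta}-\mathfrak g^{\alpha\nu}\mathfrak g^{\mu\beta},\qquad U^{\mu\nu\beta}=H^{\mu\alpha\nu\beta}{}_{,\alpha},\qquad 16\pi\tau^{\mu\nu}=U^{\mu\nu\beta}{}_{,\beta}.\tag{3.1}$$

The momentum inside a closed surface at constant time is

$$p^\mu=\frac1{16\pi}\oint U^{\mu0j}\,dS_j.\tag{3.2}$$

Since $U^{\mu\nu\beta}$ is antisymmetric in its last two indices, this is the integral of a 2-form, and it extends to any closed 2-surface. We need three transformation rules.

**Linear maps.** The superpotential $H$ is a tensor density of weight two. Under $x^\mu\to L^\mu{}_\nu x^\nu$, the momentum on a fixed geometric surface therefore becomes $|\det L|^{-1}L^\mu{}_\nu p^\nu$.

**Changes of slice.** If $\tau^{\mu\nu}$ is stationary, Stokes' theorem shows that moving the surface to time $-\psi(\mathbf x)$ adds $\oint\psi\,\tau^{\mu j}dS_j$ to $p^\mu$.

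**Small nonlinear maps.** For a map with Jacobian matrix $J^\mu_\nu$ and determinant $\mathcal J$,

$$U'^{\mu\nu\beta}=\mathcal J^{-1}\partial_\alpha\big(\mathcal J^{-1}J^\mu_\kappa J^\nu_\lambda J^\beta_\gamma H^{\kappa\alpha\lambda\gamma}\big).$$

Take $x'=x+\xi$, put $\Theta=\xi^\alpha{}_{,\alpha}$, and linearize. The terms that transform the last two indices cancel against the change of surface element. We keep the world tube fixed and cut it at $x'^0=0$, which adds a change of slice. The result is

$$\begin{aligned}16\pi\,\delta p^i=\oint\big[&\xi^i{}_{,\lambda}U^{\lambda0j}-\Theta U^{i0j}-\Theta_{,\alpha}H^{i\alpha0j}+\xi^0{}_{,\lambda\alpha}H^{i\alpha\lambda j}\\&+\xi^j{}_{,\lambda\alpha}H^{i\alpha0\lambda}+16\pi\xi^0\tau^{ij}\big]dS_j.\end{aligned}\tag{3.3}$$

## IV. Regular Harmonic Coordinates for a Fully Nonlinear Hole

Near hole $A$ the geometry is Kerr, apart from tidal terms of relative size $m_Am_A m_B/r_{AB}^3=O(v^6)$ [7]. Below that order, the companion affects only the way the binary's coordinates are laid on the Kerr geometry. Each coordinate solves the scalar wave equation, so our task is to solve that equation on Kerr.

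### A. The isolated hole

Let the hole have mass $m$ and spin $\mathbf S=m\mathbf a$, and let $(\tilde V,r,\theta,\phi)$ be ingoing Kerr coordinates. Define

$$\begin{gathered}R=r-m,\qquad k=\sqrt{m^2-a^2},\qquad \Delta=R^2-k^2,\qquad \sigma=R^2+a^2\cos^2\theta,\\K=2m(m+k),\qquad \omega=\frac{2m}{R+k},\qquad Q=4mR+7m^2+4m^2\omega.\end{gathered}\tag{4.1}$$

The horizon is at $R=k$, and a prime will denote $\partial_R$. Let $\mathbf n$ be the unit vector with angles $(\theta,\phi)$ about the spin axis, and let $J$ be the matrix $\mathbf a\times$. The harmonic coordinates of Cook and Scheel [13] are

$$T=\tilde V-R-2m\ln\frac{R+k}{2m},\qquad \mathbf X=(R+J)\mathbf n.\tag{4.2}$$

Substitution in the inverse Kerr metric gives the wave operator $\mathcal L=(r^2+a^2\cos^2\theta)\Box$:

$$\mathcal L=\partial_R\Delta\partial_R+2\partial_R(K\partial_T+a\partial_\phi)+\nabla^2_{S^2}-2\omega a\,\partial_T\partial_\phi-(\sigma+Q)\partial_T^2.\tag{4.3}$$

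In the coordinates $X^\alpha=(T,\mathbf X)$ we have $\mathcal L=\sigma\mathfrak g^{\alpha\beta}\partial_\alpha\partial_\beta$, with

$$\mathfrak g^{00}=-1-\frac Q\sigma,\qquad \mathfrak g^{0i}=\frac{N^i}\sigma,\qquad \mathfrak g^{ij}=\delta^{ij}-\frac{m^2}\sigma n^in^j,\qquad \mathbf N=K\mathbf n-\omega J\mathbf X.\tag{4.4}$$

Spatial inversion, $\mathbf n\to-\mathbf n$ at fixed $\mathbf a$, is a symmetry of this metric.

### B. Solutions of quadratic growth

Let $\kappa_{\alpha\beta}$ be constant and symmetric, with $\eta^{\alpha\beta}\kappa_{\alpha\beta}=0$. Equations (4.3) and (4.4) give

$$\begin{aligned}\mathcal L(\tfrac12\kappa_{\alpha\beta}X^\alpha X^\beta)&=-Q\kappa_{00}+2\kappa_{0j}N^j-m^2\kappa_{ij}n^in^j,\\\mathcal L(\kappa_{ij}n^in^j)&=2\kappa_{00}-6\kappa_{ij}n^in^j.\end{aligned}$$

It follows that

$$\varphi_\kappa=\tfrac12\kappa_{\alpha\beta}X^\alpha X^\beta-\tfrac16m^2\kappa_{ij}n^in^j+\kappa_{00}\,q(R)+n^i\,\mathsf h_{ij}(R)\,\kappa_{0j}\tag{4.5}$$

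solves $\mathcal L\varphi_\kappa=0$, provided the function $q$ and the matrix $\mathsf h$ satisfy

$$(\Delta q')'=Q+\tfrac13m^2,\qquad \mathsf h=(R-J)\mathsf h'+\tfrac12\Delta\mathsf h''+K+\omega J(R-J).\tag{4.6}$$

The solution for $q$ that is regular at the horizon has

$$q'=2m+\frac{22m^2}{3(R+k)}+\frac{8m^3}\Delta\ln\frac{R+k}{2k}.\tag{4.7}$$

To find $\mathsf h$, take it to be a function of $J$, whose eigenvalues are $0$ and $\pm ia$. Put $\epsilon=J/k$ and $x=(R-k)/(R+k)$. Differentiating the second of Eqs. (4.6) gives

$$(\Delta^2x^{-\epsilon}\mathsf h'')'=-4mJ(k+J)\,x^{1-\epsilon}.$$

Integrate outward from the horizon, using $dR=2k\,dx/(1-x)^2$, and then integrate inward with $\mathsf h'(\infty)=0$. This yields

$$\mathsf h'=m\,\epsilon(1+\epsilon)\int_x^1(1-y)^2\sum_{j\ge2}\frac{(j-1)y^{j-2}}{j-\epsilon}\,dy.\tag{4.8}$$

Equation (4.6) then determines $\mathsf h$, which is smooth at the horizon and bounded at infinity. At the horizon, termwise integration and partial fractions give

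$$\mathsf h'(k)=2m\sum_{j\ge2}\frac{\epsilon(1+\epsilon)}{j(j+1)(j-\epsilon)}=m\Big[-\epsilon+2\sum_{j\ge2}\frac{\epsilon}{j(j-\epsilon)}\Big].\tag{4.9}$$

### C. Uniqueness

A stationary mode $f(R)Y_{l\mu}$ obeys

$$(\Delta f')'+2i\mu af'-l(l+1)f=0.$$

The exponents at the horizon are $0$ and $-i\mu a/k$. The smooth solutions therefore form a one-dimensional space, with a logarithmic second solution when $\mu a=0$.

The operator is triangular on powers $R^j$, with diagonal entries $j(j+1)-l(l+1)$. Hence the smooth solution is a polynomial of degree exactly $l$. In particular, no nonzero regular stationary solution decays, and those that are $o(R^2)$ are combinations of $1$ and $X^j$.

Now subtract two regular solutions that are polynomial in $T$ and have the same quadratic part. In the difference, the coefficient of $T^n$ is $o(R^{2-n})$, and the highest coefficient is a stationary solution. Thus the difference is at most linear in $T$, with constant slope, and what remains is affine in $\mathbf X$. *The solution (4.5) is unique up to an affine function of $X^\alpha$.*

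### D. Matching to the binary

Around any chosen instant, the regular coordinates must therefore take the form

$$x^\mu=z^\mu+L^\mu{}_\alpha(X^\alpha+\xi^\alpha)+O(Mv^6),\qquad \xi^\alpha=\varphi_{\kappa^\alpha}.\tag{4.10}$$

The remainder contains the cubic terms and the tidal corrections.

**The quadratic part.** Compare the terms independent of $m$ in the buffer zone $m\ll R\ll r_{AB}$. There Eq. (4.10) is the usual map from a freely falling frame. So $\kappa^\alpha_{\beta\gamma}$ is minus the connection of the companion's field, referred to the frame $L$.

The components with an odd number of spatial indices are Newtonian, up to relative corrections $O(v^2)$:

$$\kappa^0_{0j}=\kappa^j_{00}=g_j,\qquad \kappa^i_{jl}=g_i\delta_{jl}-g_j\delta_{il}-g_l\delta_{ij}.\tag{4.11}$$

The other components involve a velocity and are $O(v|\mathbf g|)$. Absorbing a constant into $q$, we find that Eq. (4.11) generates

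$$\begin{aligned}\xi^0&=T\,\mathbf g\cdot\mathbf X+\mathbf n\cdot\mathsf h\,\mathbf g,\\\boldsymbol\xi&=\tfrac12(T^2+X^2)\mathbf g-(\mathbf g\cdot\mathbf X)\mathbf X+q\,\mathbf g+\tfrac13m^2(\mathbf g\cdot\mathbf n)\mathbf n.\end{aligned}\tag{4.12}$$

**The linear part.** Compare the terms of order $R^0$ in the metric. They consist of a constant metric $\bar g_{\mu\nu}$, with inverse $L^\mu{}_\alpha L^\nu{}_\beta\eta^{\alpha\beta}$, and terms of order $m\kappa$.

The latter involve only the $m/R$ part of Kerr and the part $\frac12\kappa_{\alpha\beta}X^\alpha X^\beta+2mR\kappa_{00}$ of Eq. (4.5). Both are even under $X^\alpha\to-X^\alpha$. The induced metric perturbation has one more derivative, so it is odd and averages to zero on a sphere about the hole.

Thus $\bar g_{\mu\nu}$ is the angular average of the $R^0$ term, which is the Hadamard finite part of the PN metric at the hole. The column $L^\mu{}_0$ is the hole's four-velocity $u^\mu$, normalized with $\bar g$. Since Kerr has no rest-frame mass dipole, the worldline is that of the covariant spin condition used by KNCT.

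**The companion's gauge field.** Through order $R^{-2}$, Eq. (4.4) differs from the standard PN field of a spinning mass only by $K\mathbf n/R^2$ in $g_{0j}$. This term comes from the time shift $-K/R$.

The corresponding shift around hole $B$ adds $K_B\mathbf n_{AB}/r_{AB}^2$ to $\bar g_{0j}$ at $A$. It changes $\bar g_{00}$ and $\bar g_{ij}$ at $O(v^5)$, and the coordinate velocities at $O(v^6)$. Higher gauge multipoles contribute only at $O(v^6)$ and beyond.

We add this term and the companion's frame dragging to the finite part computed by Blanchet, Faye and Ponsot [14]. With $U_{A,B}=m_{A,B}/r_{AB}$ and $V_{A,B}=\mathbf n_{AB}\cdot\mathbf v_{A,B}$, the result is

$$\begin{aligned}\bar g_{00}={}&-1+U_B(2+4v_B^2-V_B^2-3U_A-2U_B)+O(v^5),\\\bar g_{ij}={}&\delta_{ij}\big[1+U_B(2-V_B^2+U_A+U_B)\big]\\&+U_B\big[4v_B^iv_B^j+(U_B-8U_A)n_{AB}^in_{AB}^j\big]+O(v^5),\\\bar g_{0j}={}&\gamma^j+U_B\big\{4U_Av_A^j+(2V_B^2-4v_B^2-2U_A+U_B)v_B^j\\&\qquad\qquad+[U_A(10V_A+2V_B)-U_BV_B]\,n_{AB}^j\big\}+O(v^6),\\\boldsymbol\gamma={}&-4U_B\mathbf v_B+(K_B\mathbf n_{AB}-2\mathbf S_B\times\mathbf n_{AB})/r_{AB}^2.\end{aligned}\tag{4.13}$$

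## V. Momentum Flow in Generic Black Hole Binaries

### A. The momenta of the holes

Take the hole's boundary to be the tube of constant $R\ge k$, with $R/m$ fixed as $v\to0$. For $R=k$ this is the horizon, up to $O(Mv^6)$.

Any tensor invariant under rotations about the spin axis can be written as

$$\mathsf T=T_\parallel\,\hat{\mathbf a}\hat{\mathbf a}+T_\perp(1-\hat{\mathbf a}\hat{\mathbf a})+T_\times J.$$

We define three quantities on the Kerr background:

- $E$ is the enclosed energy, from Eq. (3.2).
- $W^{ij}=\oint X^j\tau^{il}dS_l$ is the stress moment. Appendix A shows that $W_\times=0$.
- $\mathsf F\mathbf g$ is the momentum (3.3) generated by Eq. (4.12).

Let $\hat p^\alpha$ be the momentum in the coordinates $X^\alpha+\xi^\alpha$, on the slice $x^0=z^0$. This slice has tilt $w_j=L^0{}_j/L^0{}_0=O(v)$.

If $\xi=0$, the change-of-slice rule and inversion symmetry give exactly $\hat p^0=E$ and $\hat{\mathbf p}=\mathsf W\mathbf w$.

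Now work to first order in $\xi$. Under inversion, $\hat{\mathbf p}$, $\mathbf w$ and the components (4.11) are odd. The energy $\hat p^0$ and the other components of $\kappa$ are even. In $\hat{\mathbf p}$, the components (4.11) therefore multiply even powers of $\mathbf w$, and the others multiply odd powers. In $\hat p^0$ the roles are reversed. Since $m^2|\mathbf g|=O(Mv^4)$,

$$\hat p^0=E+O(Mv^5),\qquad \hat{\mathbf p}=\mathsf W\mathbf w+\mathsf F\mathbf g+O(Mv^6).\tag{5.1}$$

Finally apply the linear map $L$, for which $|\det L|^{-1}=\sqrt{-\bar g}$. The error in $\hat p^0$ is multiplied by $L^j{}_0=O(v)$. We may choose the rest-frame axes so that $L^i{}_j=\delta^i_j+O(v^2)$. We arrive at our main result:

$$\boxed{\,p_A^j=\sqrt{-\bar g}\,\Big(E\,u^j+\frac{W^{j0}}{u^0}\Big)+(\mathsf F\mathbf g)^j+O(Mv^6)\,}\tag{5.2}$$

Here $\bar g$ is given by Eq. (4.13). With $\hat s^\mu$ the unit spin four-vector,

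$$W^{\mu\nu}=L^\mu{}_iL^\nu{}_jW^{ij}=W_\perp(\bar g^{\mu\nu}+u^\mu u^\nu)+(W_\parallel-W_\perp)\hat s^\mu\hat s^\nu.$$

The errors in Eq. (4.13) enter Eq. (5.2) only at $O(Mv^6)$. Appendix A gives $E$, $\mathsf W$ and $\mathsf F$ for every $R\ge k$.

To truncate at 1.5PN order, use

$$\begin{gathered}\sqrt{-\bar g}=1+2U_B,\qquad u^0=1+U_B+\tfrac12v_A^2,\\L^i{}_j=(1-U_B)\delta_{ij}+\tfrac12v_A^iv_A^j,\qquad \mathbf w=(1+2U_B)\mathbf v_A+\boldsymbol\gamma.\end{gathered}$$

Then

$$\begin{aligned}\mathbf p_A={}&(1+3U_B+\tfrac12v_A^2)E\,\mathbf v_A+\mathsf W\big[(1+3U_B)\mathbf v_A+\boldsymbol\gamma\big]\\&+\tfrac12(\mathbf v_A\cdot\mathsf W\mathbf v_A)\mathbf v_A+\mathsf F\mathbf g+O(Mv^5).\end{aligned}\tag{5.3}$$

### B. The coefficients on the horizon

Set $m=1$ and $R=k$. The functions $f_1$, $f_2$, $Z_1$ and $\alpha$ are those of Sec. II. Define also

$$Z_2=\sum_{j\ge2}\frac{\alpha^2}{j(j^2+\alpha^2)},\qquad q'_H=2+\frac{11}{3k}+\frac2{k^2}.$$

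Since $Z_1=\sum_{j\ge1}(j^2+\alpha^2)^{-1}$, Eq. (4.9) gives

$$h'_\parallel=0,\qquad h'_\perp=-2Z_2,\qquad kh'_\times=2Z_1-1-2k^2.\tag{5.4}$$

Insert these values and Table II into Eq. (A12), and use the identity $1=k^2(f_1+f_2)-f_1/2$. Together with Eqs. (A3) and (A11), this gives

$$\begin{aligned}4E={}&4k(1+k)^2(f_1+2f_2)+(1+2k)^2\chi^2f_2/k,\\4W_\parallel={}&kf_1,\qquad 4W_\perp=kf_2,\\4F_\times={}&2Z_1f_2-\tfrac16(8k^2+8k+3)f_1+\tfrac13k(5k+12)f_2\\&-\frac{1+2k}{4k}\,q'_H\big[(1+2k)f_1+(3+2k)f_2\big],\\4F_\parallel={}&\frac{1-4k^2}{3k}f_1+\tfrac13k(13k^2+8k-2)f_2\\&-\tfrac12q'_H\big[f_1+(4k^4+4k^3-2k^2+1)f_2\big],\\4F_\perp={}&-2kZ_2f_2+\tfrac16(16k^3+16k^2-5k-8)f_1+\frac{4k^4-k^2+8k+2}{6k}f_2\\&-\tfrac14q'_H\big[(4k^2+4k-1)f_1+(1+2k)^2f_2\big].\end{aligned}\tag{5.5}$$

To restore units, multiply $E$, $W_{\parallel,\perp}$ and $F_\times$ by $m$, and $F_{\parallel,\perp}$ by $m^2$.

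At linear order in the spins, Eq. (5.3) becomes

$$\begin{aligned}\mathbf p_A={}&\tfrac{49}6m_A(1+3U_B+\tfrac12v_A^2)\mathbf v_A+\tfrac16m_A\boldsymbol\gamma-\tfrac{38}9m_A^2\mathbf g\\&+\Big(\frac{29}4-\frac{\pi^2}{18}\Big)\mathbf g\times\mathbf S_A+O(Mv^5).\end{aligned}\tag{5.6}$$

This is the horizon counterpart of Eq. (1.1). Both coefficients have changed. The companion's spin now enters directly through $\boldsymbol\gamma$, and there is a term along the acceleration even without spin.

As $\chi\to1$, the horizon flattens into a coordinate disk and $F_\times\simeq-3\pi/(32k^6)$. The expansion is not uniform in that limit.

### C. The weak-field limit

For $R\gg m$, the formulas of Appendix A give

$$E\simeq m+\frac{7m^2}{2R},\qquad W_{\parallel,\perp}\simeq\frac{m^2}{6R},\qquad F_\times\simeq-\frac m3-\frac{2m^2}{3R},\qquad F_{\parallel,\perp}=O\Big(\frac{m^3}R\Big).\tag{5.7}$$

When $m/R\to0$, the spin-induced part of Eq. (5.3) reduces to Eq. (1.1). The first correction to the extreme-kick ratio is $\mathcal R\simeq\frac23(1+4m/R)$.

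### D. Field momentum and momentum conservation

Gauss's theorem gives the exterior field momentum as

$$\mathbf p_{\rm field}=\mathbf p_{\rm tot}-\mathbf p_A-\mathbf p_B.\tag{5.8}$$

The total is unaffected by the gauge shift of Sec. IV D at this order. It is the known conserved momentum [2,15,16]:

$$\begin{aligned}\mathbf p_{\rm tot}={}&\big[m_A(1+\tfrac12v_A^2-\tfrac12U_B)\mathbf v_A-\tfrac12m_AU_BV_A\mathbf n_{AB}+\mathbf g\times\mathbf S_A+(A\leftrightarrow B)\big]\\&+\mathbf p_{\rm 2PN}+O(Mv^6).\end{aligned}\tag{5.9}$$

Here $\mathbf p_{\rm 2PN}$ is the spin-independent 2PN term of the harmonic-coordinate momentum in Ref. [15]. Equations (5.2), (5.8) and (5.9) determine the division of momentum between horizons and field through 2PN order.

In the extreme-kick configuration, the $z$ component of Eq. (5.9) gives Eq. (2.1). Also $\hat s^z=0$, and to relative $O(v^2)$,

$$(J\mathbf g)^z=v^z,\qquad \bar g^{0z}=\gamma^z=-2v^z.$$

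Equation (5.2) then gives Eq. (2.2), and Eqs. (5.5) give Eq. (2.3).

## VI. Conclusion

We have evaluated the LL momentum of a black hole in a binary on the horizon itself, through 2PN order and exactly in spin. Three tensors built from the Kerr geometry, $E$, $\mathsf W$ and $\mathsf F$, contain all the strong-field information. They connect the horizon value continuously to the KNCT value.

The momentum stored in the strong-field region is at least as large as the weak-field bobbing momentum and can reverse its sign. These numbers describe regular harmonic coordinates and are not observables. They provide an analytic benchmark for simulations expressed in that gauge. They do not apply directly to the different gauges of Ref. [3].

## Appendix A: The Surface Integrals

### 1. Geometry

Choose units in which $R^2+a^2=1$ on the surface of integration, so that $m=1$ if it is the horizon. Radial derivatives are taken before this choice is made. Write $s=\sin\theta$ and $c=\cos\theta$, and let $\langle\cdot\rangle$ denote the average over $\mathbf n$. Define

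$$\begin{gathered}\mathbf b=J\mathbf n,\qquad \mathbf d=J\mathbf X,\qquad \beta=a^2s^2=1-\sigma,\qquad \mathbf e=\mathbf d+\beta\mathbf n,\\\boldsymbol\nu=\mathbf n+\mathbf d,\qquad \boldsymbol\ell=\Delta\mathbf n+\mathbf d,\\\varpi=m^2\omega=\omega-\Delta\omega,\qquad \Lambda=K+\Delta\omega,\qquad Y=2K+\varpi\beta.\end{gathered}$$

Differentiating $\mathbf X=(R+J)\mathbf n$ gives

$$\boldsymbol\rho\equiv\nabla R=\frac{\boldsymbol\nu}\sigma,\qquad d\mathbf S=\boldsymbol\nu\,d\Omega,\qquad \mathsf G_{ij}\equiv\partial_jn^i=\frac{(R\Pi-ac\,\mathbf n\times)_{ij}}\sigma,\tag{A1}$$

where $\Pi=1-\mathbf n\mathbf n$. We use the identities

$$\begin{gathered}\mathsf G'=-\mathsf G^2,\qquad \sigma\mathsf G^2=2R\mathsf G-\Pi,\qquad \mathsf G\mathbf e=\mathbf b,\qquad \sigma\mathsf G\mathbf b=2R\mathbf b-\mathbf e,\\\boldsymbol\rho'=-\mathsf G^T\boldsymbol\rho=\frac{\mathbf b}\sigma-\frac{2R\mathbf e}{\sigma^2},\qquad \nabla\sigma=2R\mathbf n-2\sigma\boldsymbol\rho',\qquad J\mathbf d=R\mathbf d-\mathbf b,\\K\boldsymbol\ell-\Delta\mathbf N=\Lambda\mathbf d,\qquad \omega\boldsymbol\ell+\mathbf N=\Lambda\mathbf n.\end{gathered}$$

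As derivatives of stationary fields, the vectors $\mathbf N$ and $\boldsymbol\ell$ act by $N=K\partial_R-\omega a\partial_\phi$ and $\ell=\Delta\partial_R+a\partial_\phi$. On all the vectors just defined, $a\partial_\phi$ acts as $J$.

### 2. Angular averages

A dyad $\mathbf u\mathbf w$ maps $\mathbf g$ to $\mathbf u(\mathbf w\cdot\mathbf g)$. With the third axis along the spin, write $u^3=u_0c$ and $u^1+iu^2=u_1se^{i\phi}$. The pairs $(u_0,u_1)$ for $\mathbf n$, $\mathbf b$ and $\mathbf d$ are

$$(1,1),\qquad (0,ia),\qquad \big(0,ia(R+ia)\big).$$

After averaging over $\phi$, the dyad has

$$({\rm tr},\ \parallel,\ \times)=\Big(\mathbf u\cdot\mathbf w,\ \ u_0w_0c^2,\ \ \frac{s^2}{2a}\,{\rm Im}\,u_1\bar w_1\Big).$$

Similarly $\Pi$ gives $(2,s^2,0)$, and $ac\,\mathbf n\times$ gives $(0,0,c^2)$. In every case $T_\perp=({\rm tr}\,\mathsf T-T_\parallel)/2$.

Let $f_p=\langle s^2/\sigma^p\rangle$. Start from $\langle1/\sigma\rangle=\arcsin(a)/(aR)$, and integrate $d(c/\sigma^p)/dc$ to raise the power of $\sigma$. This gives

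$$\begin{gathered}f_1=\frac1{a^2}\Big(\frac{\arcsin a}{aR}-1\Big),\qquad f_2=\frac{2+f_1}{2R^2}-f_1,\qquad R^2f_3=\frac{f_1+3f_2}4,\\\Big\langle\frac{c^2}\sigma\Big\rangle=R^2f_2-\frac{f_1}2,\qquad \Big\langle\frac{c^2}{\sigma^2}\Big\rangle=\frac{f_1}2,\qquad \Big\langle\frac{c^2}{\sigma^3}\Big\rangle=\frac{f_1+f_2}4.\end{gathered}$$

These relations and $\beta=1-\sigma$ suffice for every average below.

### 3. The background

In harmonic gauge,

$$I^\mu\equiv U^{\mu0j}\nu_j=\ell(\mathfrak g^{\mu0})-\rho_jN(\mathfrak g^{\mu j}).$$

Equation (4.4) then gives

$$\begin{aligned}I^0&=-\Delta\Big(\frac Q\sigma\Big)'+\frac R{\sigma^2}\big[2K^2+\omega(2K+\omega)\beta\big],\\\mathbf I&=\frac{K\mathbf b-k\omega\mathbf d}\sigma-\frac R{\sigma^2}(Y\mathbf n-2\Delta\omega\,\mathbf d).\end{aligned}\tag{A2}$$

Since $4E=\langle I^0\rangle$,

$$4E=-\Delta Q'(1+a^2f_1)+R(K^2+\Delta Q)(f_1+2f_2)+R\omega(2K+\omega)a^2f_2.\tag{A3}$$

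### 4. The four parts of the perturbation

Equation (3.3) is linear in $\xi$ and does not assume that $\xi$ is harmonic. We may therefore treat the parts of Eq. (4.12) separately. Each tensor below is a contribution to $4\,\delta\mathbf p$. We need

$$H^{il0j}\nu_j=\frac{N^i\ell^l-N^l\ell^i}\sigma,\qquad H^{i0lj}\nu_j=K\mathfrak g^{il}-\frac{N^l\ell^i}\sigma.$$

**(a) The polynomial part.** Here $\Theta=-2\mathbf g\cdot\mathbf X$, and $\xi^0=0$ at $T=0$.

The first two terms of Eq. (3.3) give $(\mathbf X\cdot\mathbf I)1+\mathbf I\mathbf X-\mathbf X\mathbf I$. The next three give

$$2K\mathfrak g+\frac1\sigma\big[\mathbf N\boldsymbol\ell-3\boldsymbol\ell\mathbf N+(2\mathbf N+\varpi\mathbf e/\sigma)\boldsymbol\nu\big],$$

where $\mathfrak g$ denotes the matrix $\mathfrak g^{ij}$. The total is $\mathsf A\mathbf g$, with

$$\begin{aligned}\mathsf A=\Big\langle&(\mathbf X\cdot\mathbf I+2K)1+\mathbf I\mathbf X-\mathbf X\mathbf I+\frac{3\Lambda}\sigma(\mathbf n\boldsymbol\nu-\boldsymbol\nu\mathbf n)\\&+\frac\varpi\sigma\Big(2\mathbf n\mathbf n-\mathbf n\boldsymbol\nu-2\boldsymbol\nu\mathbf n+\frac{\boldsymbol\nu\boldsymbol\nu}\sigma\Big)\Big\rangle.\end{aligned}\tag{A4}$$

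**(b) The stationary time shift $\psi=\mathbf n\cdot\mathsf h\mathbf g$.** Equation (3.3) reduces to

$$\oint\big(\psi_{,lp}H^{iplj}-\psi H^{iplj}{}_{,pl}\big)dS_j.$$

Integrate both terms by parts, using antisymmetry in $l,j$. The matrix $\mathfrak g^{ij}-\delta^{ij}$ has rank one and zero divergence, so the spatial components of $H$ are linear in it. The integral becomes

$$\oint\psi_{,l}\big(\mathfrak g^{il}{}_{,j}-\mathfrak g^{jl}{}_{,i}\big)dS_j.$$

Now substitute $\nabla\psi=\psi'\boldsymbol\rho+\mathsf G^T\mathsf h\mathbf g$. The contribution is $(\mathsf B_1\mathsf h'+\mathsf B_0\mathsf h)\mathbf g$, with

$$\mathsf B_1=m^2\Big\langle\Big(\frac{R\beta}{\sigma^2}\mathbf n-\frac{\mathbf b}\sigma\Big)\mathbf n\Big\rangle,\qquad \mathsf B_0=m^2\Big\langle(\mathsf G^T)^2-\frac{\mathbf n(\mathsf G\mathbf b)}\sigma\Big\rangle.\tag{A5}$$

**(c) The shift $q\,\mathbf g$.** For any stationary spatial shift, put $\mathsf M_{ij}=\xi^i{}_{,j}$. The integrand of Eq. (3.3) is then

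$$(\mathsf M-\Theta)\mathbf I+\frac{\mathbf N}\sigma\,(\boldsymbol\rho\cdot\mathcal L\boldsymbol\xi)-\mathfrak g\,N(\mathsf M^T)\boldsymbol\rho+\frac\Lambda\sigma\big(\mathbf d\,\Theta'-\mathbf n\,a\partial_\phi\Theta\big).\tag{A6}$$

For $\mathsf M=q'\mathbf g\boldsymbol\rho$, the terms in $q''$ cancel. What remains is $q'\mathsf C\mathbf g$, with

$$\begin{aligned}\mathsf C=\Big\langle&\frac1{\sigma^2}\Big\{R(K\beta-Y)1-\big[2K\mathbf b+(R-k)\omega\mathbf d\big]\boldsymbol\nu+\Lambda\big[\mathbf d(2R\mathbf n+\mathbf b)-R\mathbf n\mathbf d\big]\Big\}\\&+\frac{2R}{\sigma^3}(Y\mathbf n-2\Delta\omega\,\mathbf d)\boldsymbol\nu\Big\rangle.\end{aligned}\tag{A7}$$

**(d) The shift $(\mathbf g\cdot\mathbf n)\mathbf n$.** Now

$$\mathsf M=(\mathbf g\cdot\mathbf n)\mathsf G+\mathbf n(\mathsf G^T\mathbf g),\qquad \Theta=\frac{2R}\sigma\,\mathbf g\cdot\mathbf n,\qquad \mathcal L\boldsymbol\xi=2\mathbf g-6(\mathbf g\cdot\mathbf n)\mathbf n.$$

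Differentiation gives $N(\mathsf M^T)\boldsymbol\rho=\mathsf E\mathbf g$, where

$$\begin{aligned}\mathsf E={}&\omega\boldsymbol\rho'\mathbf b+\Big[\frac K\sigma\Big(2R\boldsymbol\rho'+\frac{\mathbf e}\sigma\Big)+\frac\omega\sigma\Big(\mathbf d+\frac{2R^2\beta}\sigma\mathbf n\Big)\Big]\mathbf n\\&-K(\mathsf G^T)^2-\frac{\omega R\beta}\sigma\mathsf G^T-\omega[J,\mathsf G^T].\end{aligned}\tag{A8}$$

The commutator is a $\phi$ derivative and averages to zero. Equation (A6) gives $\mathsf D\mathbf g$, with

$$\begin{aligned}\mathsf D=\Big\langle&(\mathsf G\mathbf I)\mathbf n+\mathbf n(\mathsf G\mathbf I)-\frac{2R}\sigma\mathbf I\mathbf n+\frac{\mathbf N(2\boldsymbol\rho-6\mathbf n)}\sigma\\&+\frac\Lambda\sigma\Big[\Big(\frac{2R}\sigma\Big)'\mathbf d\mathbf n-\frac{2R}\sigma\mathbf n\mathbf b\Big]-\mathsf E+\frac\varpi\sigma\,\mathbf n\Big[\mathsf G\mathbf b+\frac{\beta(2R^2-\sigma)}{\sigma^2}\mathbf n\Big]\Big\rangle.\end{aligned}\tag{A9}$$

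Because this is the longest of the four parts, we display its components before the average over $\theta$:

$$\begin{aligned}{\rm tr}:\ \ &K\Big(\frac{8R^2}{\sigma^3}-\frac2{\sigma^2}-\frac4\sigma\Big)+\beta\Big[\frac{(\varpi+2\Delta\omega)(4R^2-\sigma)}{\sigma^3}+\frac{2R(R-k)\omega}{\sigma^2}-\frac{6\omega}\sigma\Big],\\\parallel:\ \ &K\Big[\Big(\frac{4R^2(2-\sigma)}{\sigma^3}-\frac2{\sigma^2}-\frac2\sigma\Big)c^2+\frac{R^2s^2}{\sigma^2}\Big]+\frac{\varpi\beta c^2(4R^2-2\sigma)}{\sigma^3}+\frac{\omega R^2\beta(s^2-2c^2)}{\sigma^2},\\\times:\ \ &\frac{KR(4c^2-3s^2)}{2\sigma^2}+\frac{Rs^2}2\Big[\frac{9\omega}\sigma+\frac{4\Delta\omega-\varpi-2\omega(1+2R^2-kR)}{\sigma^2}-\frac{8R^2\Delta\omega}{\sigma^3}\Big].\end{aligned}\tag{A10}$$

### 5. Results

Table II lists all the averages.

| | tr | $\parallel$ | $\times$ |
|---|---|---|---|
| $\mathsf A$ | $3\varpi a^2(f_1-R^2f_2)$ | $\varpi[f_1-R^2(1+a^2)f_2]$ | $R(2\Lambda+\varpi)(f_2-f_1)-(k\omega+R\Delta\omega+\frac12R\varpi)f_1$ |
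| $\mathsf B_0$ | $2m^2$ | $m^2R^2f_2$ | $m^2R(f_1+\frac12f_2)$ |
| $\mathsf B_1$ | $m^2Ra^2f_2$ | $m^2R(f_1-R^2f_2)$ | $-\frac12m^2f_1$ |
| $\mathsf C$ | $R[(K-\varpi)a^2f_2-K(f_1+2f_2)]$ | $R[\frac12\varpi(f_2-f_1)-(KR^2+\varpi a^2)f_2]$ | $\frac12(\Lambda+2mR)f_2-\frac14(2\Lambda+\varpi)(f_1+3f_2)$ |
| $\mathsf D$ | $K(2+4a^2f_2)+a^2[(\varpi+2\Delta\omega)(f_1+2f_2)+2R(R-k)\omega f_2-6\omega f_1]$ | $KR^2f_2+\varpi[3R^2f_2-(2+R^2)f_1]+\omega R^2[(1+2R^2)f_2-3f_1]$ | $KR(f_1-\frac32f_2)+\frac12R\{(9\omega-2\Delta\omega)f_1-[2\Delta\omega+\varpi+2\omega(1+2R^2-kR)]f_2\}$ |

*Table II. Components of the response tensors, in units with $R^2+a^2=1$.*

A tilt $\psi=\mathbf w\cdot\mathbf X$ is case (b) with $\mathsf h$ replaced by $R-J$. Hence $4\mathsf W=\mathsf B_1+\mathsf B_0(R-J)$, which gives

$$W_\parallel=\tfrac14m^2Rf_1,\qquad W_\perp=\tfrac14m^2Rf_2,\qquad W_\times=0.\tag{A11}$$

Adding the four parts and using Eq. (4.6) to eliminate $\mathsf h$, we obtain

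$$4\mathsf F=\mathsf A+4\mathsf W\mathsf h'+\mathsf B_0\big[\tfrac12\Delta\mathsf h''+K+\omega J(R-J)\big]+q'\mathsf C+\tfrac13m^2\mathsf D.\tag{A12}$$

Products are formed by multiplying the $\parallel$ components and the complex numbers $T_\perp+iaT_\times$.

On the horizon, in the limit $\chi\to0$, parts (a)–(d) contribute to $4F_\times$ the amounts

$$-1,\qquad \frac83+\frac{2\pi^2}9,\qquad -\frac{92}3,\qquad 0.$$

Their sum, $2\pi^2/9-29$, gives the spin coefficient in Eq. (5.6).

## Appendix B: Checks

1. **Weak field.** Equation (5.7) recovers the KNCT coefficient $1/3$ by a route that does not use their 2.5PN potentials. The term $7m^2/2R$ in $E$ agrees with the known harmonic-gauge energy density $-7|\mathbf g|^2/8\pi$ [2].

2. **Stress moment.** A stationary field exerts no torque, so $W_\times$ must vanish, as it does. Also $16\pi\tau^{jj}=-m^2\nabla^2\sigma^{-1}$. Gauss's theorem applied to the exterior then gives $4\,{\rm tr}\,\mathsf W=2m^2R\langle\sigma^{-2}\rangle=m^2R(f_1+2f_2)$, in agreement with Eq. (A11).

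3. **Gauge logarithm.** At large $R$, Eq. (4.7) gives a displacement $\frac{22}3m^2\mathbf g\ln R$. The same coefficient $22/3$ multiplies the gauge logarithms of the 3PN harmonic-coordinate dynamics [17].
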